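\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbar}{\overline{m}}
\newcommand{\thi}{t_{\mathrm{hi}}}
\newcommand{\tlo}{t_{\mathrm{lo}}}
\newcommand{\edge}{\texttt{edge}}
\newcommand{\grow}{\texttt{grow}}
\newcommand{\trial}{\texttt{trial}}
\newcommand{\replay}{\texttt{replay}}
\newcommand{\est}{\texttt{estimate}}
\newcommand{\test}{\texttt{test}}
\newcommand{\proc}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}{\bf #1}\par\smallskip #2\end{minipage}}\par\medskip}

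\title{Sublinear counting of cycles and closed walks\\ through the spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ have $n$ vertices, $m$ edges, adjacency matrix $A$ and spectral radius $\lambda$, and suppose it is accessed by degree, neighbor and edge queries. For every fixed $k\ge3$, we approximate the size $t$ of any locally recognizable family of closed $k$-walks within a factor $1+\eps$ in time
$O(\mathrm{poly}(\eps^{-1}\log n)(n/t^{1/k}+m\lambda^{k-2}/t))$.
This covers $k$-cycles and all Hamiltonian patterns. The best previous bound for that class, due to Eden, Levi, Ron and Rubinfeld (STOC 2025), is the extreme case $\lambda=\Theta(\sqrt m)$. For odd cycles and odd spectral moments, both terms are necessary. For even $k$, we estimate the moment $\tr(A^k)$ in time about $n/\tr(A^k)^{1/k}$. This is instance optimal: up to the $\mathrm{poly}(\eps^{-1}\log n)$ factor, no correct algorithm is faster on any single graph.
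\end{abstract}

\section{Introduction}

Edge counting and triangle counting are the two basic successes of sublinear graph algorithms. The number of edges can be approximated with about $n/\sqrt m$ queries~\cite{Fe06,GR08}. The number $t$ of triangles can be approximated with about $n/t^{1/3}+m^{3/2}/t$ queries~\cite{ELR15,Se15,ELRS17}. Up to scaling, these counts are $\tr(A^2)$ and $\tr(A^3)$, where $A$ is the adjacency matrix. It is natural to ask about the rest of this sequence, and about the longer cycles that it counts.

The known answer degrades quickly with the length. For $k$-cycles, and for every $k$-vertex pattern that contains one, the best general bound is $n/t^{1/k}+m^{k/2}/t$~\cite{ELRR25}. The term $m^{k/2}$ is the price of drawing $k/2$ unrelated edges and hoping that they link up. We show that it can be replaced by $m\lambda^{k-2}$, where $\lambda$ is the largest eigenvalue of $A$. Since $\lambda\le\sqrt{2m}$, this is never worse. For even moments the new term is dominated by $n/t^{1/k}$, which settles their complexity on every input.

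Here is the model. The graph $G=(V,E)$ is simple and undirected, with $V=[n]$ and $n$ known. An algorithm may ask for:

\medskip
\begin{compactitem}
\item the degree $d_v$ of a vertex $v$ (a degree query);
\item the $i$th entry in the adjacency list of $v$ (a neighbor query);
\item whether two given vertices are adjacent (an edge query).
\end{compactitem}
\medskip

A \emph{closed $k$-walk} is a tuple $W=(x_i)_{i\in\Z_k}$ in which each $x_i$ is adjacent to $x_{i+1}$. Vertices may repeat. A family $\cF$ of closed $k$-walks is \emph{locally recognizable} if membership of a given $k$-tuple can be decided in time depending only on $k$. The notation $O^*(\cdot)$ hides factors that are polynomial in $\eps^{-1}\log n$ or depend only on $k$.

\begin{theorem}\label{thm:main}
Fix $k\ge3$. There is an algorithm that is given $\eps\in(0,1)$, query access to $G$, and the membership test of a locally recognizable family of $t\geq 1$ closed $k$-walks. With probability at least $2/3$, it returns a number in $[(1-\eps)t,(1+\eps)t]$ within time
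\[
O^*\!\left(\frac{n}{t^{1/k}}+\frac{m\lambda^{k-2}}{t}\right).
\]
The algorithm is not told $m$, $\lambda$ or $t$.
\end{theorem}

\begin{corollary}\label{cor:patterns}
Let $H$ be a fixed connected graph with a closed walk of length $k\ge3$ that visits all its vertices. The bound of Theorem~\ref{thm:main} holds when $t$ is the number of copies of $H$ in $G$, the number of induced copies, or the number of homomorphisms from $H$ to $G$.
\end{corollary}

For Hamiltonian $H$ one can take $k=|V(H)|$, and for any connected $H$ on at least three vertices one can take $k\le 2|V(H)|-2$. As an example, consider a $\sqrt n$-regular graph with $\Theta(n^{k/2})$ cycles of length $k$, which is the typical number. The bound of~\cite{ELRR25} is $n^{k/4}$, while ours is $\sqrt n$ for every $k$.

For even $k$, write $\|A\|_k=\tr(A^k)^{1/k}$. This is the Schatten $k$-norm of $A$.

\begin{theorem}\label{thm:moments}
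Fix an even $k\ge4$. The moment $\tr(A^k)$ can be approximated within a factor $1\pm\eps$ in time $O^*(n/\|A\|_k)$. Conversely, an algorithm that approximates it within a factor $1\pm\frac12$ on all graphs needs $\Omega(n/\|A\|_k)$ queries on \emph{every} graph with at least one edge.
\end{theorem}

Since $\|A\|_2=\sqrt{2m}$, the Goldreich--Ron bound for counting edges is the case $k=2$ of the same formula. For odd moments, odd cycles and many other Hamiltonian patterns, we show that the second term of Theorem~\ref{thm:main} is also needed, whenever $\lambda^{k-2}\le t\le m\lambda^{k-2}$ up to constants (Theorem~\ref{thm:lb2}). We do not claim that the second term is optimal for even cycles counted as subgraphs, or for non-Hamiltonian patterns.

\subsection{Previous work}

Feige~\cite{Fe06} and Goldreich and Ron~\cite{GR08} estimated the number of edges. Eden, Levi and Ron~\cite{ELR15} gave the first sublinear triangle counter. Seshadhri~\cite{Se15} simplified it by sampling the Chiba--Nishizeki enumeration~\cite{CN85}, which extends an edge from its endpoint of lower degree. That algorithm is our starting point. The bound $O^*(n/t^{1/k}+m^{k/2}/t)$ was then proved for cliques~\cite{ERS18} and for all Hamiltonian patterns~\cite{ELRR25}. If uniform edge samples are available, any pattern $H$ can be counted in time $O^*(m^{\rho(H)}/t)$, where $\rho$ is the fractional edge cover number~\cite{AKK19,FGP20}. In that model, Luo et al.~\cite{LSZ26} give a bound for $4$-cycles in terms of the number of wedges.

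The closest relative of Theorem~\ref{thm:main} is the clique counter of Eden, Ron and Seshadhri~\cite{ERS20}. Given a bound $\alpha$ on the arboricity, it runs in time $O^*(n/t^{1/k}+m\alpha^{k-2}/t)$. The arboricity is at most $\lambda$, so we make no new claim for triangles or cliques. Arboricity cannot play the same role for closed walks. The graph $K_{2,r}$ has arboricity $2$ and $\Theta(m^{k/2})$ closed $k$-walks for even $k$, so $m\alpha^{k-2}$ does not even bound the count.

Much of the work on sublinear spectrum estimation concerns the degree-normalized matrix, whose moments are return probabilities of random walks~\cite{CKSV18,BKM22}. For $A$ itself, sampling a submatrix gives the eigenvalues up to additive error $\eps\sqrt m$~\cite{BDD23}. Han and Sethu~\cite{HS18} estimate closed walk counts by a random walk with edge queries. Braverman et al.~\cite{BKKS20} estimate even Schatten norms of sparse matrices in a stream by rooting each cycle at its heaviest row.

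We borrow several tools. The split of the vertices at degree $t^{1/k}$, and the sampler for edges above that threshold, are used as in~\cite{ELRR25} and go back to~\cite{ER18a,ERS18,EMR21}. Letting samples branch is the splitting method of Monte Carlo simulation~\cite{KH51,AV94}. Operator norm bounds on walk counts appear in the even cycle detector of~\cite{DKS17}. The lower bounds adapt constructions from~\cite{ELRS17,ER18b,AKK19,ERS20}. The new ingredients are the branching weights and the Perron vector argument of \S\ref{sec:grow}.

\subsection{Main ideas}

In a $\lambda$-regular graph the theorem is easy. Take a random edge, extend it by $k-2$ random steps, and check whether the walk closes. Each closed walk is found with probability about $1/(m\lambda^{k-2})$. In an irregular graph, we can imitate this by keeping every neighbor of the current vertex with probability $1/\lambda$, so that the walk branches.

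Two things go wrong. The first is cost. A random edge may end at a vertex of degree $\lambda^2$, which then produces $\lambda$ branches. The second is variance. In $K_{2,r}$, a partial walk that contains both hubs is completed in many ways at once, so the walks are found in rare, large clumps.

We fix the cost by letting the branching rate depend on both ends of the partial walk. A walk with $j$ edges and ends $a,b$ receives extension attempts at a rate proportional to $\sqrt{d_ad_b}/\lambda^j$. The total rate is a quadratic form of $(A/\lambda)^j$ at the vector $(\sqrt{d_v})_v$, so it is at most $2m$. This calculation does not depend on which end is extended.

We use that freedom to fix the variance. Let $\psi$ be the Perron vector, and let $a'$ and $b'$ be the next vertices of a typical target walk beyond $a$ and $b$. We show that extending at $b$ creates no clump if $\psi(b')\sqrt{d_b}\le\psi(a')\sqrt{d_a}$. If this inequality fails, then its mirror image holds, and it is safe to extend at $a$. At the last step $a'=b'$, and the rule becomes that of Chiba and Nishizeki.

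The algorithm does not know $\psi$. It guesses the sequence of left and right steps, and it discards any run that finds more than one walk. This favors some walks over others. We measure the bias of each walk that we find by rerunning the process around it, and divide it out. Only $O^*(1)$ walks are found, so we can afford this.

We also need an upper bound on $\lambda$. A simpler branching process supplies one, and we leave it to the last section.

\section{Preliminaries}

We write $\Gamma(v)$ for the neighborhood of $v$, and $c$ for a large constant depending on $k$. We assume $\eps\le1/100$. Real arithmetic has unit cost. Poisson variables are generated one unit at a time, by adding exponential variables, so a branching process costs $O^*(1)$ per particle and can be interrupted at any point.

We use the standard facts
\begin{equation}\label{eq:facts}
2m/n\le\lambda\le\sqrt{2m},\qquad t\le\tr(A^k)\le 2m\lambda^{k-2}\le(2m)^{k/2}.
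\end{equation}
Applying the Perron--Frobenius theorem to each component gives a strictly positive vector $\psi$ with $A\psi\le\lambda\psi$ entrywise. It appears only in the analysis.

Until the proof of Theorem~\ref{thm:main}, we assume that three numbers are given. They are a guess $T\in(0,n^k]$ for $t$, a number $\mbar\in[m,2m]$, and a number $\Lambda\ge\lambda$. The guess need not be accurate. Put $\tau=T^{1/k}$. A vertex is \emph{high} if its degree exceeds $\tau$, and a walk is high if it contains a high vertex. Other walks are \emph{low}. Let $\thi$ and $\tlo$ be the numbers of high and low walks in $\cF$.

The next lemma is the known edge sampler, with a proof for completeness.

\begin{lemma}\label{lem:edge}
In time $O^*(n/\tau)$ one can set up a number $M\ge m$ and a procedure \edge{} that runs in time $O^*(1)$. Each call either fails or returns a directed edge $(u,v)$ with $u$ high, and each such edge has probability $\rho(u)/M$. Over the randomness of the setup, $\EX[M]\le4m$ and $\EX[\rho(u)]=1$. With probability at least $0.99$, every high $u$ has $\rho(u)\in[1-\eps,1+\eps]$.
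\end{lemma}

\begin{proof}
Draw a multiset $S$ of $s=\lceil c\eps^{-2}(n/\tau)\log n\rceil$ uniform vertices. Let $d_S$ be the sum of their degrees, and set $M=\max(\mbar,\,nd_S/s)$. Then $\EX[M]\le\mbar+2m$.

A call proceeds with probability $nd_S/(sM)$ and fails otherwise. It picks an element of $S$ with probability proportional to degree, and then a uniform neighbor $u$ of that element. If $u$ is high, it returns $(u,v)$ for a uniform $v\in\Gamma(u)$, and otherwise it fails. The probability of $(u,v)$ is $\rho(u)/M$, where $\rho(u)=n|S\cap\Gamma(u)|/(sd_u)$. The count $|S\cap\Gamma(u)|$ is binomial with mean $sd_u/n\ge c\eps^{-2}\log n$. Chernoff's inequality and a union bound finish the proof.
\end{proof}

The following constants are used throughout:
\[
Q=k2^{k-1},\qquad K=\frac{2k^2}{\eps},\qquad \theta=\frac1{4kK},\qquad \pi^*=\frac{\theta}{\Lambda^{k-2}},\qquad B=\frac{8k^2QK\,\mbar\Lambda^{k-2}}{\eps T}.
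\]

\section{Growing a walk from both ends}\label{sec:grow}

A \emph{plan} $\sigma$ consists of a starting position $r\in\Z_k$ and a word $w_0\cdots w_{k-2}$ over $\{\text{left},\text{right}\}$. There are $Q$ plans. A plan defines intervals of positions
\[
\{r\}=I_0\subset I_1\subset\dots\subset I_{k-1}=\Z_k,
\]
where $I_{j+1}$ adds to $I_j$ the next position on side $w_j$. The end of $I_j$ on side $w_j$ is \emph{active}, and the other end is \emph{passive}. For $j=0$ the two ends coincide.

Fix a plan. A \emph{$j$-piece} is a walk with $j$ edges whose vertices are indexed, in order, by $I_j$. In particular, a $(k-1)$-piece is a $k$-tuple indexed by $\Z_k$ that may or may not close up. Let $P$ be a $j$-piece with $j\le k-2$, passive end $a$ and active end $b$. Its \emph{children} are the $(j+1)$-pieces $P+y$ obtained by appending a vertex $y\in\Gamma(b)$. They all receive the same \emph{weight}:
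\begin{equation}\label{eq:weight}
\pi(P+y)=
\begin{cases}
\Lambda^{-j}\sqrt{d_a/d_b} & \text{if } j\le k-3,\\
\pi^* & \text{if } j=k-2 \text{ and } d_a\ge d_b,\\
0 & \text{if } j=k-2 \text{ and } d_a<d_b.
\end{cases}
\end{equation}
Every $1$-piece has weight $1$.

\proc{\grow$(P)$, for a $j$-piece $P$ with $j\ge1$}{
\begin{compactenum}
\item If $j=k-1$, stop. Otherwise let $b$ be the active end of $P$, and let $\pi'$ be the common weight of its children.
\item Draw $Z$ from the Poisson distribution with mean $d_b\,\pi'/\pi(P)$.
\item Do the following $Z$ times, independently. Pick a uniform $y\in\Gamma(b)$, create a particle labeled $P+y$, and call \grow$(P+y)$.
\end{compactenum}}

A particle is a \emph{hit} if its label is a $(k-1)$-piece that belongs to $\cF$. By Poisson splitting, the numbers of particles created in Step 3 with the various labels $P+y$ are independent, each Poisson with mean $\pi(P+y)/\pi(P)$. These ratios telescope. So for every piece $P'$ that properly extends $P$,
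\begin{equation}\label{eq:intensity}
\EX[\text{number of particles labeled $P'$ in \grow$(P)$}]=\pi(P')/\pi(P).
\end{equation}
Let $D(P)$ be the expected number of particles created by \grow$(P)$, including those created in recursive calls.

\begin{lemma}\label{lem:mass}
Fix a plan. For $1\le j\le k-1$, the $j$-pieces have total weight at most $2m$. For $1\le j\le k-2$, we have $\sum_P\pi(P)(1+D(P))\le2km$, where the sum is over $j$-pieces.
\end{lemma}

\begin{proof}
Put $i=j-1$, and let $z$ be the vector with entries $z_v=\sqrt{d_v}$. An $i$-piece with passive end $a$ and active end $b$ has $d_b$ children. In every case of \eqref{eq:weight}, each child has weight at most $\Lambda^{-i}\sqrt{d_a/d_b}$. Hence the total weight is at most
\[
\Lambda^{-i}\sum_{a,b}(A^i)_{ab}\sqrt{d_ad_b}=\Lambda^{-i}z^{\top}A^iz\le\|z\|_2^2=2m.
\]
By \eqref{eq:intensity}, $\pi(P)(1+D(P))$ is the total weight of $P$ and its extensions. Summing over $P$ counts each piece of level at least $j$ once, and there are fewer than $k$ levels.
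\end{proof}

\subsection{The role of the Perron vector}

For a piece $P$, let $\ext(P)$ be the number of walks in $\cF$ that extend $P$. Given a walk $W$ and a plan, write $P_j$ for the restriction of $W$ to $I_j$. The plan is \emph{safe} for $W$ if
\begin{equation}\label{eq:safe}
\pi(P_{k-1})=\pi^*\qquad\text{and}\qquad \ext(P_j)\le K\Lambda^{k-2}\,\pi(P_j)\quad\text{for all }1\le j\le k-2.
\end{equation}
The next lemma is the heart of the paper. It holds for an arbitrary family $\cF$, however small.

\begin{lemma}\label{lem:safe}
All but at most $\eps t$ walks $W\in\cF$ have the following property. For every $r\in\Z_k$, some plan that starts at $r$ is safe for $W$.
\end{lemma}

\begin{proof}
Choose an interval $I$ of positions that misses $i$ positions, where $1\le i\le k-1$, and choose one of the two directions. There are at most $2k^2$ such choices. For $W\in\cF$, let $u$ be its vertex at the end of $I$ in the chosen direction. Let $y$ be its vertex $i$ steps further on, at the last missing position. Call $W$ \emph{balanced} if, for all choices,
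\begin{equation}\label{eq:balanced}
\ext(W|_I)\le K\Lambda^i\,\psi(u)/\psi(y).
\end{equation}

\begin{claim}
At most $\eps t$ walks in $\cF$ are unbalanced.
\end{claim}

\begin{proof}
Fix a choice, and group the walks of $\cF$ by their restriction to $I$. Consider a group of size $g$. Its members share the vertex $u$, and their missing parts are distinct walks of length $i$ from $u$. So the sum of $\psi(y)$ over the group is at most $(A^i\psi)(u)\le\Lambda^i\psi(u)$. A member that violates \eqref{eq:balanced} has $\psi(y)>K\Lambda^i\psi(u)/g$, so at most $g/K$ members do. Summing over groups and choices gives at most $2k^2t/K=\eps t$ unbalanced walks.
\end{proof}

Now let $W$ be balanced and fix $r$. We build the plan one letter at a time. Suppose $I_j$ has been defined, where $0\le j\le k-2$. Let $a$ and $b$ be the vertices of $W$ at its two ends. Let $a'$ and $b'$ be the next vertices of $W$ outside $I_j$ on the respective sides. Name the two sides so that
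\begin{equation}\label{eq:rule}
\psi(b')\sqrt{d_b}\le\psi(a')\sqrt{d_a},
\end{equation}
and extend on the side of $b$.

Suppose $j\le k-3$. Then $I_{j+1}$ ends at $b'$ and misses $i=k-j-2\ge1$ positions. Walking away from $b'$, the last missing position holds $a'$. By \eqref{eq:balanced}, \eqref{eq:rule} and \eqref{eq:weight},
\[
\ext(P_{j+1})\le K\Lambda^{k-j-2}\,\frac{\psi(b')}{\psi(a')}\le K\Lambda^{k-j-2}\sqrt{d_a/d_b}=K\Lambda^{k-2}\pi(P_{j+1}).
\]
Suppose $j=k-2$. Only one position is missing, so $a'=b'$, and \eqref{eq:rule} says that $d_b\le d_a$. Thus $\pi(P_{k-1})=\pi^*$.
\end{proof}

\subsection{Isolating a walk}

The first procedure below tries to find exactly one walk. The second measures how easily a given walk is found. Both stop and fail as soon as they exceed their particle limit.

\proc{\trial}{
\begin{compactenum}
\item Pick a uniform plan, and let $r$ be its starting position.
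\item Call \edge, and fail if it fails. Otherwise it returns $(u,v)$. Let $P$ be the $1$-piece with $u$ at position $r$ and $v$ at the other position of $I_1$.
\item Run \grow$(P)$. If it creates at most $B+k-2$ particles and exactly one hit, return the label of that hit. Otherwise fail.
\end{compactenum}}

\proc{\replay$(W)$, for $W=(x_i)\in\cF$}{
\begin{compactenum}
\item Pick a uniform plan, with starting position $r$. Let $P_1,\dots,P_{k-1}$ be the restrictions of $W$.
\item Fail if $x_r$ is not high or if $\pi(P_{k-1})=0$.
\item Run \grow$(P_1),\dots,$\grow$(P_{k-2})$ independently. Succeed if together they create at most $B$ particles and no hit. Otherwise fail.
\end{compactenum}}

Let $q(W,\sigma)$ be the probability that \replay$(W)$ succeeds when it picks the plan $\sigma$. Let $q(W)$ be the average of $q(W,\sigma)$ over all plans. Neither depends on the setup of \edge.

\begin{lemma}\label{lem:palm}
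Fix the setup of \edge, and let $W\in\cF$. Given that \trial{} picks the plan $\sigma$ with starting position $r$, it returns $W$ with probability
\[
\rho(x_r)\,\frac{\pi^*}{M}\,q(W,\sigma).
\]
This expression is read as $0$ if $x_r$ is not high.
\end{lemma}

\begin{proof}
If $x_r$ is not high or $\pi(P_{k-1})=0$, then both sides vanish. Otherwise, the trial starts from $P_1$ with probability $\rho(x_r)/M$. Condition on this, and view the particles of an uninterrupted \grow$(P_1)$ as a tree with root $P_1$.

Call a particle labeled $W$ \emph{isolated} if at most $B$ particles lie off its path to the root, and none of these is a hit. That path contains $k-2$ created particles. So the trial returns $W$ exactly when an isolated particle exists. There is at most one, so the probability we want is the expected number of isolated particles.

A Poisson variable $Z$ with mean $\mu$ satisfies $\EX[Zf(Z-1)]=\mu\,\EX[f(Z)]$ for every bounded $f$. Apply this to the number of children labeled $P_{j+1}$ of a node labeled $P_j$. Summing over the choice of one such child contributes a factor $\pi(P_{j+1})/\pi(P_j)$. The remaining children, together with their subtrees, are then distributed as a fresh run of \grow$(P_j)$, independent of the subtree of the chosen child.

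Do this for $j=1,\dots,k-2$. The factors multiply to $\pi(P_{k-1})/\pi(P_1)=\pi^*$. The particles off the path are distributed as in Step 3 of \replay. So the expected number of isolated particles is $\pi^*q(W,\sigma)$.
\end{proof}

\begin{lemma}\label{lem:q}
All but at most $\eps(t+T)$ high walks $W\in\cF$ satisfy $q(W)\ge1/(2Q)$.
\end{lemma}

\begin{proof}
Discard the at most $\eps t$ exceptions in Lemma~\ref{lem:safe}. For each remaining high walk $W$, choose a safe plan $\sigma_W$ that starts at a high vertex of $W$. With this plan, \replay$(W)$ passes Step 2. By \eqref{eq:intensity} and \eqref{eq:safe}, the expected number of hits in Step 3 is at most
\[
\sum_{j=1}^{k-2}\ext(P_j)\,\frac{\pi^*}{\pi(P_j)}\le kK\theta=\frac14.
\]

The expected number of particles in Step 3 is $D_W=\sum_{j=1}^{k-2}D(P_j)$. We bound the sum of $D_W$ over the remaining walks. Fix a plan $\sigma$ and a $j$-piece $P$. By \eqref{eq:safe}, at most $K\Lambda^{k-2}\pi(P)$ of these walks have $\sigma_W=\sigma$ and $P_j=P$. Lemma~\ref{lem:mass} now gives
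\[
\sum_WD_W\le\sum_{\sigma}\sum_{j=1}^{k-2}\sum_PK\Lambda^{k-2}\pi(P)D(P)\le 2k^2QK\,m\Lambda^{k-2}\le\frac{\eps TB}{4}.
\]
So at most $\eps T$ walks have $D_W>B/4$. For every other walk, Markov's inequality bounds each of the two ways to fail in Step 3 by $1/4$. Hence $q(W,\sigma_W)\ge1/2$, and $q(W)\ge1/(2Q)$.
\end{proof}

\section{The full algorithm}

Low walks are counted by plain random walks. For high walks, we correct the bias $q(W)$ by counting how many replays are needed to get one success. Put $N=\lceil2Q\ln(1/\eps)\rceil$.

\proc{\est$(T,\mbar,\Lambda)$}{
\begin{compactenum}
\item Repeat $s_1=\lceil c\eps^{-2}n/\tau\rceil$ times:
\begin{compactenum}
\item Pick a uniform vertex $x_0$. If it is not isolated, take a simple random walk $x_0,\dots,x_{k-1}$.
\item If this gives a low walk in $\cF$, score $n\prod_{i=0}^{k-2}d_{x_i}$. Otherwise score $0$.
\end{compactenum}
Let $X_{\mathrm{lo}}$ be the average score.
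\item Set up \edge. Put $\kappa=cN/(\eps^2\pi^*T)$.
\item Repeat $s_2=\lceil\kappa M\rceil$ times:
\begin{compactenum}
\item Run \trial. If it fails, set $Y=0$.
\item If it returns $W$, call \replay$(W)$ until a call succeeds or $N$ calls have been made. Let $Y$ be the number of calls.
\end{compactenum}
Let $X_{\mathrm{hi}}$ be $M/\pi^*$ times the average of the values $Y$.
\item Return $X=X_{\mathrm{lo}}+X_{\mathrm{hi}}$.
\end{compactenum}}

\begin{theorem}\label{thm:estimate}
For every guess $T$, we have $|X-t|\le5\eps(t+T)$ with probability at least $0.9$.
\end{theorem}

\begin{proof}
In Step 1, each low walk of $\cF$ is generated with probability equal to the reciprocal of its score. Scores are at most $n\tau^{k-1}$. So $\EX[X_{\mathrm{lo}}]=\tlo$, and
\[
\var(X_{\mathrm{lo}})\le n\tau^{k-1}t/s_1\le\eps^2Tt/c.
\]

Condition on a setup of \edge{} in which every high $u$ has $\rho(u)\in[1-\eps,1+\eps]$. A trial can return only high walks. By Lemma~\ref{lem:palm}, it returns $W$ with probability $(1\pm\eps)\pi^*q(W)/M$. Given $W$, the mean of $Y$ is $\sum_{i=0}^{N-1}(1-q(W))^i$. Therefore
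\[
\EX[X_{\mathrm{hi}}]=(1\pm\eps)\sum_{W\in\cF\text{ high}}\bigl(1-(1-q(W))^N\bigr).
\]
Every summand lies in $[0,1]$. By Lemma~\ref{lem:q}, all but $\eps(t+T)$ of them are at least $1-\eps$. So $|\EX[X_{\mathrm{hi}}]-\thi|\le3\eps(t+T)$. The values $Y$ are independent and at most $N$, which gives
\[
\var(X_{\mathrm{hi}})\le\frac{MN}{\pi^*s_2}\,\EX[X_{\mathrm{hi}}]\le2\eps^2Tt/c.
\]
By Chebyshev's inequality, each of $X_{\mathrm{lo}}$ and $X_{\mathrm{hi}}$ is within $\eps(t+T)$ of its mean, except with probability at most $1/c$. The setup is bad with probability at most $0.01$.
\end{proof}

\begin{theorem}\label{thm:time}
For $T\ge t/4$, the expected running time of \est{} is $O^*(n/\tau+m\Lambda^{k-2}/T)$.
\end{theorem}

\begin{proof}
Steps 1 and 2 take time $O^*(n/\tau)$, and $n/\tau\geq 1$. Note that $\kappa m=O^*(m\Lambda^{k-2}/T)$. The expected number of trials is at most $1+4\kappa m$.

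Since $M\ge m$, we always have $s_2/M\le\kappa+1/m$. A trial starts from a given edge $(u,v)$ with probability $\rho(u)/M$, and $\EX[\rho(u)]=1$. Apply Lemma~\ref{lem:mass} with $j=1$. It shows that all the trials together create at most $(\kappa+1/m)\cdot2km$ particles in expectation.

In the same way, Lemma~\ref{lem:palm} bounds the expected number of successful trials by $(\kappa+1/m)\pi^*t$. Here $\kappa\pi^*t=O^*(t/T)=O^*(1)$, and $\pi^*t\le m$ by \eqref{eq:facts}. Each success leads to at most $N$ replays. Each replay takes time $O^*(1+B)=O^*(1+m\Lambda^{k-2}/T)$.
\end{proof}

It remains to supply $T$, $\mbar$ and $\Lambda$. We use the following lemma, proved in \S\ref{sec:radius}.

\begin{lemma}\label{lem:radius}
Given $\tau\in[1/2,n]$, one can compute in time $O^*(n/\tau)$ a number $\Lambda$ such that $\lambda\le\Lambda\le8\max(\lambda,\tau)$ with probability at least $1-n^{-c}$.
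\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm of Goldreich and Ron~\cite{GR08} approximates $m$ within any constant factor larger than $1$ in time $O^*(n/\sqrt m)$. It gives $\mbar\in[m,2m]$ within that time with probability at least $0.99$. By \eqref{eq:facts}, the time is $O^*(n/t^{1/k})$.

Try the guesses $T=n^k,n^k/2,n^k/4,\dots$ in order. For each one, compute $\Lambda$ by Lemma~\ref{lem:radius}, and let $X_T$ be the median of $c\log n$ independent runs of \est. Return $X_T$ as soon as $X_T\ge T$. If $\mbar=0$ or $T$ falls below $1/4$, return $0$. (This makes the algorithm correct for $t=0$ as well.)

There are $O(\log n)$ guesses with $T>t/4$. With probability at least $0.97$, the number $\mbar$ is valid, and for all of these guesses $\Lambda$ is valid and $|X_T-t|\le5\eps(t+T)$. Suppose this happens. A guess $T>2t$ has $X_T<T$. The guess in $(t/4,t/2]$ has $X_T\ge T$. So the search stops at some $T\in(t/4,2t]$, with error at most $15\eps t$.

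Consider the cost of a guess $T>t/4$. If $\tau\le\lambda$, then $m\Lambda^{k-2}/T=O(m\lambda^{k-2}/t)$. If $\tau>\lambda$, then $m\le n\tau/2$ by \eqref{eq:facts}, so
\[
m\Lambda^{k-2}/T=O(m/\tau^2)=O(n/\tau).
\]
Also $n/\tau=O(n/t^{1/k})$. Given valid values of $\mbar$ and $\Lambda$, Theorem~\ref{thm:time} bounds the expected total time of these guesses by $O^*(n/t^{1/k}+m\lambda^{k-2}/t)$. By Markov's inequality, the time exceeds ten times this bound with probability at most $0.1$. Finally, replace $\eps$ by $\eps/100$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:patterns}]
Let $(h_i)_{i\in\Z_k}$ be a closed walk in $H$ that visits every vertex. A homomorphism $g$ from $H$ to $G$ is determined by the tuple $(g(h_i))_{i\in\Z_k}$, which is a closed $k$-walk in $G$. With $O(k^2)$ edge queries we can decide whether a tuple arises in this way, and whether $g$ is injective or an induced embedding. Apply Theorem~\ref{thm:main}. To count copies, divide by the number of automorphisms of $H$.
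\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:moments}]
Let $\cF$ consist of all closed $k$-walks, so $t=\tr(A^k)$. As $k$ is even, $\lambda\le t^{1/k}$. Using $m\le n\lambda/2$, we get $m\lambda^{k-2}/t\le n\lambda^{k-1}/t\le n/t^{1/k}$.
\end{proof}

\section{Lower bounds}

Let $H$ be a fixed connected graph on $k$ vertices. Let $t(G)$ be either the number of copies of $H$ in $G$ or the number of homomorphisms from $H$ to $G$. An algorithm is \emph{correct} if, on every graph $G$, it returns a number in $[t(G)/2,3t(G)/2]$ with probability at least $2/3$. It \emph{succeeds on $G$ with $q$ queries} if, with probability at least $2/3$, it returns such a number after at most $q$ queries.

Both proofs use the same coupling. Let $G$ be fixed and let $G'$ be a random graph on the same vertices. Suppose that each fixed query has different answers in $G$ and $G'$ with probability at most $p$. Run an algorithm on both graphs with the same coins. Except with probability $qp$, the two runs agree through their first $q$ queries, including any output produced by then.

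\begin{theorem}\label{thm:lb1}
Let $G$ be any graph with $t=t(G)\ge1$. A correct algorithm that succeeds on $G$ with $q$ queries has $q=\Omega(n/t^{1/k})$.
\end{theorem}

\begin{proof}
Let $r=\lceil ct^{1/k}\rceil$, so that $\binom rk\ge4t$. We may assume $r\le n$, since otherwise the claimed bound is a constant. Form $G'$ by completing a uniform $r$-set $R$ of vertices to a clique, with the new neighbors placed at the ends of the adjacency lists. Then $t(G')\ge4t$, so no answer is acceptable for both graphs.

A query changes its answer only if its first vertex lies in $R$, so we may take $p=r/n$. On $G'$, the algorithm gives an answer acceptable for $G$ with probability at least $2/3-qr/n$. This is at most $1/3$, so $q\ge n/(3r)$.
\end{proof}

Homomorphisms from the $k$-cycle are the closed $k$-walks, so this proves the lower bound in Theorem~\ref{thm:moments}.

Call an edge $e$ of $H$ \emph{critical} if there is no homomorphism from $H$ to $H-e$. This holds whenever deleting $e$ lowers the chromatic number. In particular, every edge of an odd cycle is critical.

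\begin{theorem}\label{thm:lb2}
Suppose $H$ has minimum degree at least $2$ and a critical edge. Let $b,s,f$ be positive integers with $f\le bs^2$. For every correct algorithm there is a graph with
\[
m=\Theta(bs^2),\qquad\lambda=\Theta(s),\qquad t=\Theta(fs^{k-2})
\]
on which the algorithm needs $\Omega(bs^2/f)=\Omega(m\lambda^{k-2}/t)$ queries to succeed.
\end{theorem}

\begin{proof}
Let $V(H)=[k]$, and let $e=\{1,2\}$ be critical. The graph consists of $b$ disjoint blocks. A block has parts $V_1,\dots,V_k,V_1',V_2'$, each of size $s$. Two parts $V_i$ and $V_j$ are completely joined when $\{i,j\}$ is an edge of $H-e$.

Write $u_i,u_i',v_i,v_i'$ for the $i$th vertices of $V_1,V_1',V_2,V_2'$. Each pair $(i,j)\in[s]^2$ in each block is a \emph{switch}. A switch that is off contributes the edges $u_iv_j'$ and $u_i'v_j$. A switch that is on contributes $u_iv_j$ and $u_i'v_j'$. Each switch occupies a fixed place in the adjacency lists of its four vertices. So the degrees do not depend on the switches, and each query depends on at most one switch. All degrees lie between $s$ and $ks$, which gives $m=\Theta(bs^2)$ and $\lambda=\Theta(s)$.

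Let $G$ have all switches off. Map each $V_i$ to $i$. Map $V_2'$ to a neighbor of $1$ in $H-e$, and $V_1'$ to a neighbor of $2$ in $H-e$. This is a homomorphism from $G$ to $H-e$. Since $e$ is critical, $t(G)=0$.

Let $G'$ have a uniform set of $f$ switches on. Each edge $u_iv_j$ so created lies in $s^{k-2}$ copies of $H$ with one vertex in each of $V_1,\dots,V_k$. Conversely, every homomorphism from $H$ to $G'$ uses one of the $2f$ new edges, and $H$ is connected. So $t(G')=\Theta(fs^{k-2})$.

Apply the coupling with $p=f/(bs^2)$. If the algorithm succeeds with $q$ queries on every possible $G'$, then on $G$ it returns a positive number with probability at least $2/3-qp$. This is at most $1/3$, so $q\ge bs^2/(3f)$.
\end{proof}

Theorems~\ref{thm:lb1} and~\ref{thm:lb2} show that Theorem~\ref{thm:main} is tight, in the stated range of $t$, for every Hamiltonian pattern with a critical edge. This includes odd cycles and odd moments.

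\section{A constant-factor bound on the spectral radius}\label{sec:radius}

We use the classical fact that a branching process can survive only when its mean matrix has spectral radius above one~\cite{Ha63}. The proof below gives the quantitative form that we need.

\proc{\test$(L)$}{
\begin{compactenum}
\item Place $s=\lceil2n/L\rceil$ particles at independent uniform vertices.
\item A particle at $v$ has a Poisson number of children with mean $d_v/(2L)$. Each child is placed at a uniform neighbor of $v$.
\item Answer \textbf{large} as soon as more than $20s$ particles have appeared. If the process dies out before that, answer \textbf{small}.
\end{compactenum}}

\begin{claim}\label{clm:test}
If $\lambda\le L$, then \test$(L)$ answers \textbf{small} with probability at least $0.9$. If $\lambda\ge4L$, it answers \textbf{large} with probability at least $0.9$.
\end{claim}

\begin{proof}
Suppose $\lambda\le L$. Generation $j$ has expected size $(s/n)\mathbf{1}^{\top}(A/2L)^j\mathbf{1}\le s2^{-j}$. The expected total is at most $2s$, and Markov's inequality applies.

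Suppose $\lambda\ge4L$. Let $\phi\ge0$ satisfy $A\phi=\lambda\phi$ and $\max_v\phi(v)=1$. The eigenvalue equation at a maximizing vertex shows that $\sum_v\phi(v)\ge\lambda$. Let $h_j(v)$ be the probability that a particle at $v$ has a descendant $j$ generations later. Then $h_0=\mathbf{1}\ge\phi/2$. If $h_j\ge\phi/2$, then
\[
h_{j+1}(v)=1-\exp\!\Big(-\frac{(Ah_j)(v)}{2L}\Big)\ge1-e^{-\phi(v)}\ge\frac{\phi(v)}2.
\]
So each initial particle has descendants in every generation with probability at least $\lambda/(2n)\ge2L/n$. The whole process dies out with probability at most $e^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
Consider the values $L=2^i\tau$, from the least one that is at least $n$ down to $L=\tau$. For each, take the majority of $O(c\log n)$ runs of \test$(L)$. The total time is $O^*(n/\tau)$. With probability at least $1-n^{-c}$, every majority is \textbf{small} when $\lambda\le L$ and \textbf{large} when $\lambda\ge4L$.

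If no majority is \textbf{large}, then $\lambda<4\tau$, and we return $4\tau$. Otherwise let $L$ be the first value whose majority is \textbf{large}, so $\lambda>L$. It is not the first value tried, because $\lambda<n$. The majority for $2L$ was therefore \textbf{small}, and $\lambda<8L$. We return $8L$.
\end{proof}

\end{document}
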